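\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak s}

\title{\bfseries\sffamily Time changes and conformal invariance\\ of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Dambis--Dubins--Schwarz and Knight theorem for fractional Brownian motion (fBm) of Hurst index $H>1/2$. The integral of a nonvanishing adapted process $u$, H\"older of order greater than $1/2$, is an fBm run at the clock $\int|u|^{1/H}dt$, plus a Lipschitz process. In the new time, its law is absolutely continuous with respect to that of fBm. The exponent $1/2$ is optimal. It follows that planar fBm is conformally invariant up to equivalence of laws, which answers a question of Baudoin and Nualart. For $H<1/2$ we prove the opposite: a smooth function of fBm can be a time-changed fBm, up to a process of bounded variation, only if it is infinity-harmonic. In particular, similarities are then the only admissible conformal maps. L\'evy's theorem thus extends to fBm exactly when $H\ge1/2$.
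\end{abstract}

\section{Introduction}

This paper determines for which Hurst indices two basic facts of It\^o's calculus survive when Brownian motion is replaced by a fractional Brownian motion $B$. The first is that a stochastic integral is a time-changed Brownian motion (Dambis, Dubins and Schwarz). The second is that the same holds for the image of a planar Brownian motion by a holomorphic map (L\'evy).

Baudoin and Nualart \cite{BN} observed that L\'evy's theorem does not hold literally when $H>1/2$. They recall in \cite[Remark 3]{BN} that, for a regular \emph{deterministic} function $g$, the integral $\int_0^tg\,dB$ is an fBm evaluated at time $\int_0^tg^{1/H}ds$, plus a process of bounded variation. They ask whether $f(B)$ has such a decomposition when $f$ is holomorphic. The clock is then a functional of $B$, and Gaussian computations no longer apply. Here is our answer.

\begin{theo}\label{main}
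Let $B$ be a planar fBm of index $H$, let $f$ be holomorphic on a domain $D$, and let $x\in D$ satisfy $f'(x)\neq0$. Let $\zeta$ be the exit time of $Z:=x+B$ from a bounded open set $U\ni x$ with $\overline U\subset D$. Set $A_t:=\int_0^t|f'(Z_s)|^{1/H}ds$.
\begin{itemize}
\item[(i)] If $H>1/2$, then on an extension of the probability space there are a planar fBm $\widetilde B$ and a Lipschitz process $V$ such that
\[
f(Z_t)=\widetilde B_{A_t}+V_t,\qquad t\le\zeta .
\]
If $f$ is entire, this holds for all $t\ge0$, with $V$ locally Lipschitz.
\item[(ii)] If $H>1/2$ and $f$ is injective, the law of $f(Z\circ A^{-1})$ stopped at time $A_\zeta$ is equivalent to the law of $f(x)+B$ stopped when it leaves $f(U)$.
\item[(iii)] Let $H<1/2$, let $f$ be non-affine, and let $\widetilde B$ be any planar fBm. Almost surely, there is no nontrivial interval $J\subset[0,\zeta]$ and no continuous nondecreasing $\phi:J\to\R_+$ such that $f(Z)-\widetilde B\circ\phi$ has bounded variation on $J$. If $f$ is injective, the two laws in (ii) are mutually singular.
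\end{itemize}
\end{theo}

This statement comes from two more general ones.
\begin{itemize}
\item Theorem \ref{dds} is a time-change theorem for integrals of adapted H\"older processes, with one clock per coordinate. It applies to Wick--It\^o integrals, and to every smooth elliptic equation in the plane driven by an fBm with $H>1/2$.
\item Theorem \ref{rigid} is a rigidity theorem. For $H<1/2$, a smooth function $F$ of a $d$-dimensional fBm can be a time-changed fBm only along arcs on which $\Delta_\infty F:=D^2F(\nabla F,\nabla F)$ vanishes.
\end{itemize}

Stochastic calculus for non-semimartingale Gaussian processes has been developed pathwise \cite{Young,NR}, by Malliavin calculus \cite{AMN}, and by white noise theory \cite{Leb}. The last of these works was our starting point. It gives an integral and an It\^o formula for a very large class of Gaussian processes, but time changes are available there only for Gaussian martingales. An It\^o formula identifies $f(B)$ with an integral. The results below identify the measure class of that integral, so that almost sure properties of fBm can be transferred to it.

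\medskip
\noindent\textit{\bfseries Outline of the paper}

Section \ref{back} collects what we need on Young integrals and on Molchan's martingale. The time-change theorem, some examples and the optimality of its hypothesis form Section \ref{pos}. Rigidity is proved in Section \ref{neg}. In Section \ref{conf} we deduce Theorem \ref{main}, extend it to maps between Euclidean spaces of any dimensions, and compare with earlier work. Two computations are deferred to the appendix.

\section{Background on fBm and on the Molchan transform}\label{back}

\subsection{Notation and Young integrals}

Let $H\in(0,1)$ and $\alpha:=H-1/2$, and write $\alpha^+:=\max(\alpha,0)$. An fBm in $\R^d$ is a continuous centred Gaussian process with independent coordinates, such that $B_0=0$ and $\E(B^j_t-B^j_s)^2=|t-s|^{2H}$. Its paths are locally H\"older of every order less than $H$.

Denote by $[\,\cdot\,]_\gamma$ the $\gamma$-H\"older seminorm. Let $g$ be $\beta$-H\"older and $y$ be $\gamma$-H\"older on an interval $J$ of length $h$, with $\beta+\gamma>1$. By \cite{Young}, $\int_Jg\,dy$ is a limit of Riemann sums, obeys the usual chain rule, and satisfies
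\begin{equation}\label{young}
\Big|\int_Jg\,dy\Big|\le C\,h^\gamma\,[y]_\gamma\,\|g\|_J,\qquad \|g\|_J:=\sup_J|g|+h^\beta[g]_{\beta}.
\end{equation}
The norm $\|\cdot\|_J$ is submultiplicative. We use \eqref{young} on the \emph{Whitney intervals} of $(0,t)$. These are the intervals $[h,2h]$ (``near $0$'') and $[t-2h,t-h]$ (``near $t$''), for $h=2^{-j}t$ and $j\ge2$. The Whitney intervals of $(r,t)$ are defined by translation.

\subsection{The Molchan transform}

Fix $\gamma\in(2\alpha^+,H)$. Let $\cC^\gamma_T$ be the closure, for $[\,\cdot\,]_\gamma$, of the smooth functions on $[0,T]$ that vanish at $0$. It is a separable Banach space, and it contains every function that vanishes at $0$ and is H\"older of some order greater than $\gamma$. For $y$ of class $C^1$, set
\[
\cM y(t):=\int_0^tk_0(t,s)\,dy_s,\qquad k_0(t,s):=s^{-\alpha}(t-s)^{-\alpha}.
\]
On vector-valued paths, $\cM$ acts coordinatewise. Note that $\cM y(t)$ depends only on the restriction of $y$ to $[0,t]$.

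\begin{lem}\label{molchan}
\begin{itemize}
\item[(i)] $\cM$ extends to a bounded operator from $\cC^\gamma_T$ to $C([0,T])$, with $\cM y(0)=0$. For each $t_0>0$, it is bounded from $\cC^\gamma_T$ to the $(\gamma-\alpha)$-H\"older functions on $[t_0,T]$.
\item[(ii)] $\cM$ is injective on $\cC^\gamma_T$.
\item[(iii)] If $\alpha>0$ and $\cM y=\int_0^\cdot g_r\,dr$ with $|g_r|\le Cr^{-2\alpha}$, then $y$ is Lipschitz.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $y$ be smooth. We use \eqref{young} with $\beta=1$. On a Whitney interval $J$ of $(0,t)$, we have $\|k_0(t,\cdot)\|_J\le Ct^{-\alpha}h^{-\alpha}$. Summing over $J$ gives $|\cM y(t)|\le Ct^{\gamma-2\alpha}[y]_\gamma$.

Now let $t_0\le r<t\le T$ and $\Delta:=t-r$. The same argument bounds $\int_r^tk_0(t,s)\,dy_s$ by $C\Delta^{\gamma-\alpha}[y]_\gamma$. On a Whitney interval $J$ of $(0,r)$, the norm $\|k_0(t,\cdot)-k_0(r,\cdot)\|_J$ is at most a constant times
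\[
\Delta h^{-\alpha}\ \text{ near }0,\qquad h^{-\alpha}+\Delta^{-\alpha}\ \text{ near $r$ if }h\le\Delta,\qquad \Delta h^{-\alpha-1}\ \text{ near $r$ if }h>\Delta .
\]
Multiply by $h^\gamma$ and sum. Since $0<\gamma-\alpha<1$, the result is $O(\Delta^{\gamma-\alpha})$.

(ii) Set $N_t:=t^{-\alpha}y_t+\alpha\int_0^ts^{-\alpha-1}y_s\,ds$, which is $\int_0^ts^{-\alpha}dy_s$. With $c_\alpha:=\Gamma(1+\alpha)\Gamma(1-\alpha)$, we have
\begin{equation}\label{inv}
\int_0^t(t-r)^\alpha\cM y(r)\,dr=c_\alpha\int_0^tN_r\,dr,\qquad y_t=t^\alpha N_t-\alpha\int_0^ts^{\alpha-1}N_s\,ds .
\end{equation}
For smooth $y$, this follows from Fubini's theorem and an integration by parts. It extends to $\cC^\gamma_T$ by continuity. Hence $\cM y=0$ implies $y=0$.

(iii) By \eqref{inv}, $N$ is absolutely continuous and $c_\alpha N'_t=\alpha\int_0^t(t-r)^{\alpha-1}g_r\,dr=O(t^{-\alpha})$. So $y'_t=t^\alpha N'_t$ is bounded.
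\end{proof}

By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, $\cM$ maps Borel sets to Borel sets and has a Borel inverse on its range. The next result is due to Molchan; see \cite[Theorem 3.1]{NVV}.

\begin{theo}\label{mart}
The coordinates of $M:=\cM B$ are independent centred Gaussian processes with independent increments and variance $\mu\,t^{1-2\alpha}$, where $\mu>0$ depends only on $H$.
\end{theo}

From now on, $(\mathcal F_t)$ is a filtration satisfying the usual conditions, to which $B$ is adapted and in which $M$ is a martingale. The augmented natural filtration of $B$ qualifies, because $B$ and $M$ generate the same filtration by Lemma \ref{molchan}.

\section{Stochastic integrals as time-changed fBm}\label{pos}

\subsection{The time-change theorem}

Let $u^1,\dots,u^m$ be $\R^d$-valued adapted processes and $v^1,\dots,v^m$ real adapted processes on $\R_+$. We assume that, almost surely,
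\[
(\mathscr A)\quad
\begin{cases}
\text{(i) each $u^i$ is locally H\"older of order }\beta>\max(1/2,1-H),\\
\text{(ii) each $v^i$ is locally H\"older of order }\theta>\alpha^+,\\
\text{(iii) $u^i_t\neq0$ and $u^i_t\cdot u^j_t=0$ for all $t$ and all $i\neq j$.}
\end{cases}
\]
Define
\[
X^i_t:=\int_0^tu^i_s\cdot dB_s+\int_0^tv^i_s\,ds,\qquad A^i_t:=\int_0^t|u^i_s|^{1/H}ds,\qquad \tau^i:=(A^i)^{-1},\qquad Y^i:=X^i\circ\tau^i .
\]

\begin{theo}\label{dds}
Suppose that $(\mathscr A)$ holds.
\begin{itemize}
\item[(i)] If $H>1/2$, there is an $m$-dimensional fBm $\widetilde B$, on an extension of the probability space, such that each $X^i-\widetilde B^i\circ A^i$ is locally Lipschitz.
\item[(ii)] Let $H\in(0,1)$, and suppose that $A^i_\infty=\infty$ a.s.\ for every $i$. Then, for each $T$, the law of $(Y^1,\dots,Y^m)$ on $C([0,T];\R^m)$ is absolutely continuous with respect to the law of an $m$-dimensional fBm.
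\end{itemize}
\end{theo}

If $u$ and $v$ are given only up to a stopping time, one applies the theorem after freezing them at that time.

\subsection{The Molchan transform of a time-changed integral}

The transform $\cM$ is nonlocal, so it does not commute with time changes. The following deterministic lemma says that the defect is absolutely continuous in time.

\begin{lem}\label{comm}
Let $a:[0,T]\to(0,\infty)$ and $u:[0,T]\to\R^d$ be $\beta$-H\"older, with $\beta>\alpha^+$. Set $A_t:=\int_0^ta_s\,ds$, $\tau:=A^{-1}$ and
\[
w_t:=(A_t/t)^{-\alpha}a_t^{-\alpha}u_t,\qquad \widetilde{\cM}y(t):=\cM\Big[\Big(\int_0^\cdot u\cdot dy\Big)\circ\tau\Big](A_t).
\]
Suppose either that $y$ is smooth, or that $y\in(\cC^\gamma_T)^d$ and $\beta+\gamma>1+\alpha^+$. Then there is a continuous function $b$ on $(0,T]$, with $|b_t|\le Ct^{-2\alpha}$, such that
\begin{equation}\label{key}
\widetilde{\cM}y(t)-\widetilde{\cM}y(t_0)=\int_{t_0}^tw_r\cdot d(\cM y)_r+\int_{t_0}^tb_r\,dr,\qquad 0<t_0<t\le T .
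\end{equation}
The value $b_t$ is a measurable function of the restrictions of $a$, $u$ and $y$ to $[0,t]$.
\end{lem}

\begin{proof}
\textbf{a) The kernels.} Let $\bar a(s,t):=\int_0^1a_{s+r(t-s)}\,dr$. It is positive and $\beta$-H\"older in $(s,t)$. For smooth $y$, a change of variable gives $\widetilde{\cM}y(t)=\int_0^tk(t,s)\cdot y'_s\,ds$, where
\[
k(t,s):=A_s^{-\alpha}(A_t-A_s)^{-\alpha}u_s=k_0(t,s)\,\bar a(0,s)^{-\alpha}\,\bar a(s,t)^{-\alpha}u_s .
\]
Moreover $\partial_tk(t,s)=\partial_tk_0(t,s)\,\nu(t,s)$, where
\[
\nu(t,s):=a_t\,\bar a(0,s)^{-\alpha}\,\bar a(s,t)^{-\alpha-1}u_s .
\]
The function $\nu$ is $\beta$-H\"older and $\nu(t,t)=w_t$. Define
\begin{equation}\label{defb}
b_t:=\int_0^t\partial_tk_0(t,s)\,\big(\nu(t,s)-w_t\big)\cdot dy_s .
\end{equation}

\textbf{b) Smooth paths.} In this case $|b_t|\le C\int_0^ts^{-\alpha}(t-s)^{\beta-\alpha-1}ds=O(t^{\beta-2\alpha})$. For $\varrho<1$, let $M^\varrho_t$ and $\widetilde M^\varrho_t$ be the integrals defining $\cM y(t)$ and $\widetilde{\cM}y(t)$, restricted to $s\le\varrho t$. Both are $C^1$ on $(0,T]$, and
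\[
\frac{d\widetilde M^\varrho_t}{dt}-w_t\cdot\frac{dM^\varrho_t}{dt}
=\varrho\,\big(k(t,\varrho t)-k_0(t,\varrho t)w_t\big)\cdot y'_{\varrho t}
+\int_0^{\varrho t}\partial_tk_0(t,s)\big(\nu(t,s)-w_t\big)\cdot y'_s\,ds .
\]
Let $\varrho\to1$. Uniformly on $[t_0,T]$, the first term on the right is $O((1-\varrho)^{\beta-\alpha})$ and the second tends to $b_t$. In particular $b$ is continuous. Also,
\[
M^\varrho_t=t^{1-2\alpha}\int_0^\varrho\big(r(1-r)\big)^{-\alpha}y'_{rt}\,dr
\]
tends to $\cM y$ in $C^1([t_0,T])$. Integrating in $t$ proves \eqref{key}.

\textbf{c) H\"older paths.} On a Whitney interval $J$ of $(0,t)$, we have
\[
\big\|\partial_tk_0(t,\cdot)\,(\nu(t,\cdot)-w_t)\big\|_J\le C
\begin{cases}
t^{-\alpha}h^{\beta-\alpha-1}&\text{near }t,\\
t^{\beta-\alpha-1}h^{-\alpha}&\text{near }0 .
\end{cases}
\]
Apply \eqref{young} and sum. Since $\beta+\gamma>1+\alpha$ and $\gamma>\alpha$, both series converge, and
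\[
|b_t|\le C\,t^{\beta+\gamma-1-2\alpha}[y]_\gamma\le C\,t^{-2\alpha}[y]_\gamma .
\]
So $b$ extends by continuity to $y\in(\cC^\gamma_T)^d$. The other terms of \eqref{key} are also continuous in $y$, by \eqref{young} and Lemma \ref{molchan}(i); for the Young integral we use $\beta+\gamma-\alpha>1$. Hence \eqref{key} extends as well. The last assertion is clear from \eqref{defb}.
\end{proof}

\subsection{Proof of Theorem \ref{dds}}

Assumption $(\mathscr A)$(i) says that $\beta+H>1+\alpha^+$. Choose $\gamma\in(2\alpha^+,H)$ with $\beta+\gamma>1+\alpha^+$. By \eqref{young}, $Y^i$ is locally H\"older of every order less than $H$, so $\cM Y^i$ is defined.

Put $a^i:=|u^i|^{1/H}$ and $w^i_t:=(A^i_t/t)^{-\alpha}(a^i_t)^{-\alpha}u^i_t$. Apply Lemma \ref{comm} pathwise twice: first with $(a,u,y)=(a^i,u^i,B)$, then with $a=a^i$, $u=v^i$ and the smooth path $y_t=t$. In the second case $(\cM y)'_t$ is a multiple of $t^{-2\alpha}$. In the first case the Young integral in \eqref{key} is an It\^o integral, since both are limits of the same left-point Riemann sums. Adding the two identities and letting $t_0\to0$, we get
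\begin{equation}\label{semi}
\cM Y^i(A^i_t)=L^i_t+\int_0^tb^i_s\,ds,\qquad L^i_t:=\int_0^tw^i_s\cdot dM_s .
\end{equation}
Here $b^i$ is adapted and continuous on $(0,\infty)$, and $t^{2\alpha}b^i_t$ is a.s.\ bounded on bounded intervals.

By $(\mathscr A)$(iii), the local martingales $L^i$ are orthogonal. Since $|u^i|^2=(a^i)^{1+2\alpha}$,
\begin{equation}\label{bracket}
\frac{d\langle L^i\rangle_t}{dt}=\mu(1-2\alpha)\,t^{-2\alpha}|w^i_t|^2=\mu(1-2\alpha)\,(A^i_t)^{-2\alpha}a^i_t,
\qquad\text{so}\qquad \langle L^i\rangle=\mu\,(A^i)^{1-2\alpha}.
\end{equation}

(i) By Knight's theorem \cite[Chapter V, \S1]{RY}, there is an $m$-dimensional Brownian motion $W$, on an extension of the space, with $L^i=W^i(\langle L^i\rangle)$ for every $i$. The process $s\mapsto W(\mu s^{1-2\alpha})$ has the law described in Theorem \ref{mart}. Applying the Borel inverse of $\cM$ on each $[0,T]$, we obtain an fBm $\widetilde B$ such that $(\cM\widetilde B^i)\circ A^i=L^i$. By \eqref{semi},
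\[
\cM(Y^i-\widetilde B^i)(s)=\int_0^s(b^i/a^i)(\tau^i_r)\,dr,\qquad s<A^i_\infty .
\]
The integrand is $O(r^{-2\alpha})$ locally. By Lemma \ref{molchan}(iii), $Y^i-\widetilde B^i$ is locally Lipschitz. Composing with $A^i$ gives (i).

(ii) By \eqref{bracket}, $b^i_t\,dt=\vartheta^i_t\,d\langle L^i\rangle_t$, where $\vartheta^i$ is a.s.\ locally bounded. Hence the stopping times
\[
R_n:=n\wedge\inf\Big\{t:\ \sum_i\int_0^t(\vartheta^i)^2\,d\langle L^i\rangle\ge n\Big\}
\]
increase to infinity. Let $Q_n$ be the probability whose density with respect to the original probability $P$ is the stochastic exponential of $-\sum_i\int\vartheta^i\,dL^i$ at time $R_n$. It is equivalent to $P$. By Girsanov's theorem, the processes $N^i:=L^i+\int_0^{\cdot\wedge R_n}b^i\,ds$ are orthogonal $Q_n$-local martingales with brackets \eqref{bracket}. By Knight's theorem, $(N^i\circ\tau^i)_{i\le m}$ has under $Q_n$ the law of the Molchan transform of an $m$-dimensional fBm. On the event $\Omega_n:=\{\max_i\tau^i_T\le R_n\}$, this process equals $\cM Y$ on $[0,T]$.

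Let $E\subset(\cC^\gamma_T)^m$ be a Borel set that is negligible for fBm. Then $\cM E$ is Borel and, by injectivity, it is negligible for the transform of fBm. Therefore $Q_n(\Omega_n\cap\{Y\in E\})=0$, and the same holds for $P$. Since $P(\Omega_n)\to1$, we get $P(Y\in E)=0$. \qed

\subsection{Examples}

\begin{ex}
Let $H>1/2$.

\textbf{1.} (Wick--It\^o integrals.) Let $d=1$, and let $g$ be smooth and bounded, with bounded derivatives and $\inf g>0$. Comparing the It\^o formula of \cite[Section 4]{Leb} with the chain rule gives
\[
\int_0^tg(B_s)\,d^\diamond B_s=\int_0^tg(B_s)\,dB_s-H\int_0^tg'(B_s)\,s^{2H-1}ds .
\]
The last integrand is H\"older of order $2H-1>\alpha$, so $(\mathscr A)$ holds. Thus the Wick--It\^o integral is an fBm run at the clock $\int g(B)^{1/H}ds$, plus a locally Lipschitz process.

\textbf{2.} (Planar equations.) Let $\xi$ solve $d\xi=\sigma(\xi)\,dB+\sigma_0(\xi)\,dt$ in $\R^2$ (see \cite{NR}). Suppose that the coefficients are smooth and bounded with bounded derivatives, and that $\sigma\sigma^*$ is invertible everywhere. Apply the uniformization theorem to the metric $(\sigma\sigma^*)^{-1}$. It gives a diffeomorphism $\Phi$ of $\R^2$ onto the plane or the disc, such that $D\Phi\,\sigma\sigma^*D\Phi^*$ is a scalar matrix. The two rows of $(D\Phi\,\sigma)(\xi)$ are then orthogonal and of equal length. So Theorem \ref{dds} applies to $\Phi(\xi)-\Phi(\xi_0)$, with a single clock.

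Consequently, on bounded time intervals, $\xi$ inherits every almost sure property of planar fBm that is invariant under diffeomorphisms and time changes. For instance, Talagrand \cite{Tal} proved that planar fBm has no $k$-multiple points when $k\le2(k-1)H$, including the case of equality. The same is therefore true of $\xi$.
\end{ex}

\subsection{Optimality of the H\"older exponent}

We write $\widehat g(\lambda):=\int e^{-i\lambda v}g(v)\,dv$. Recall the harmonizable representation of a two-sided fBm,
\begin{equation}\label{harm}
B_t=\int_\R(e^{i\lambda t}-1)\,\fs(\lambda)^{1/2}\,\mathsf W(d\lambda),\qquad \fs(\lambda):=c\,|\lambda|^{-1-2H},
\end{equation}
where $\mathsf W$ is a Hermitian complex white noise and $c>0$.

\begin{prop}\label{sharp}
Let $H>1/2$, $d=m=1$ and $v=0$. Let $u$ be deterministic, bounded between positive constants and H\"older of order $\beta>1/4$. Let $X$ be its Wiener integral and set $\ell:=\log\tau'$. If the law of $Y$ on $[0,T]$ is not singular with respect to that of $B$, then
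\[
\int|\lambda|\,|\widehat{\chi\ell}(\lambda)|^2\,d\lambda<\infty\qquad\text{for every }\chi\in C_c^\infty((0,T)).
\]
In particular, Theorem \ref{dds}(ii) fails for some $1/2$-H\"older integrand.
\end{prop}

\begin{proof}
Fix a nonzero $\Psi\in C_c^\infty((0,1))$ with integral zero, and set $G_{\eps,s}(y):=\eps^{-H}\int\Psi((r-s)/\eps)\,dy_r$. The variance of $G_{\eps,s}(B)$ does not depend on $(\eps,s)$. By \eqref{harm} and Plancherel's theorem in $s$, every $G$ in the Gaussian space of $B$ satisfies
\[
\iint\big(\E[G\,G_{\eps,s}(B)]\big)^2\,\frac{ds\,d\eps}{\eps^2}\le C\,\E G^2,
\]
because $\int_0^\infty r^{-2H}|\widehat\Psi(r)|^2\,dr<\infty$.

By the Feldman--H\'ajek theorem \cite{Bog}, the two covariance forms differ by a Hilbert--Schmidt operator $K$ on the Gaussian space of $B$ restricted to $[0,T]$. Use $\langle KG,G\rangle^2\le\|G\|^2\sum_n\langle Ke_n,G\rangle^2$ for an orthonormal basis $(e_n)$, and then the preceding bound. This gives
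\begin{equation}\label{hs}
\iint_{0<s<s+\eps<T}\big(\E\,G_{\eps,s}(Y)^2-\E\,G_{\eps,s}(B)^2\big)^2\,\frac{ds\,d\eps}{\eps^2}<\infty .
\end{equation}

The covariance kernel of $dY$ is that of $dB$, namely $H(2H-1)|r-r'|^{2H-2}$, multiplied by
\[
\Big(\frac{\tau'_r\,\tau'_{r'}\,(r-r')^2}{(\tau_r-\tau_{r'})^2}\Big)^{1-H}=1+(1-H)\big(\ell_r+\ell_{r'}-2\bar\ell(r,r')\big)+O(|r-r'|^{2\beta}).
\]
Here $\bar\ell(r,r')$ is the mean of $\ell$ between $r$ and $r'$. So the difference of variances in \eqref{hs} is a nonzero multiple of $\int\ell_{s+\eps v}\,\Theta(dv)$, plus $O(\eps^{2\beta})$, where $\Theta$ is the finite signed measure on $[0,1]$ given by
\[
\int g\,d\Theta:=\iint\Psi(v)\Psi(w)\,|v-w|^{2H-2}\big(g(v)+g(w)-2\bar g(v,w)\big)\,dv\,dw .
\]
For $g(v)=v^2$, this equals $\frac13\iint\Psi(v)\Psi(w)|v-w|^{2H}\,dv\,dw=-\frac23\E\big(\int\Psi B\,dv\big)^2$. Thus $\Theta\ne0$.

Replacing $\ell$ by $\chi\ell$ multiplies $\int\ell_{s+\eps v}\,\Theta(dv)$ by $\chi(s)$, up to an error $O(\eps)$. Since $4\beta>1$, both errors have finite square integral against $\eps^{-2}d\eps$ near $0$. So \eqref{hs} and Plancherel's theorem give, for small $\eps_0$,
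\[
\int|\lambda|\,|\widehat{\chi\ell}(\lambda)|^2\int_0^{\eps_0|\lambda|}|\widehat\Theta(r)|^2\,\frac{dr}{r^2}\,d\lambda<\infty .
\]
The inner integral is bounded below for large $|\lambda|$, and the first claim follows.

For the second, take $\ell_s:=\sum_{j\ge0}2^{-j/2}\cos(2^js)$, $\tau':=e^\ell$ and $u:=\exp(-H\,\ell\circ\tau^{-1})$. These functions are $1/2$-H\"older. Near $2^j$ we have $\widehat{\chi\ell}(\lambda)=2^{-1-j/2}\widehat\chi(\lambda-2^j)+O(2^{-j})$. So, for $\chi\ne0$, each large $j$ contributes a fixed positive amount to $\int|\lambda||\widehat{\chi\ell}|^2d\lambda$.
\end{proof}

\section{Rigidity}\label{neg}

Throughout this section, $Z:=x+B$, where $B$ is a $d$-dimensional fBm. For a map $F$ with values in $\R^m$ and a unit vector $e$, write $F_e:=e\cdot F$.

\begin{theo}\label{rigid}
For each $H$ and $m$, there is a Borel set $\cT_m\subset C(\R_+;\R^m)$, of full measure for fBm, with the following property. Let $F:D\to\R^m$ be smooth on an open set $D\subset\R^d$. Then the following holds almost surely.

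Let $J$ be a nontrivial compact interval with $Z(J)\subset D$, let $y\in\cT_m$, and let $\phi:J\to\R_+$ be continuous and nondecreasing. Suppose that $F(Z)-y\circ\phi$ has bounded variation on $J$. Then, for all $t\in J$ and all unit vectors $e$,
\begin{itemize}
\item[(i)] $\phi'(t)=|\nabla F_e(Z_t)|^{1/H}$;
\item[(ii)] if $H<1/2$, then $\Delta_\infty F_e(Z_t)=0$.
\end{itemize}
\end{theo}

No adaptedness is required of $y$ or $\phi$. We first identify the clock. We then construct a statistic that vanishes for fBm and detects $\Delta_\infty F_e$.

\subsection{The trajectory determines the clock}

For a real continuous function $y$ on a compact interval $I$, let $N_\delta(y;I)$ be the largest number of intervals $[s,t]\subset I$, with disjoint interiors, such that $|y_t-y_s|\ge\delta$. For adjacent intervals $I,I'$ and continuous nondecreasing $\phi$, one has
\begin{gather}
0\le N_\delta(y;I\cup I')-N_\delta(y;I)-N_\delta(y;I')\le1,\label{add}\\
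N_{\delta+\delta'}(y+z;I)\le N_\delta(y;I)+N_{\delta'}(z;I),\qquad N_\delta(y\circ\phi;I)=N_\delta(y;\phi(I)).\label{tri}
\end{gather}

\begin{lem}\label{cross}
There are a constant $c_H\in(0,\infty)$ and a sequence $\delta_n\downarrow0$ such that, for every $d$, the following holds almost surely. For every compact interval $I$ and every real function $G$ of class $C^1$ near $Z(I)$,
\[
\delta_n^{1/H}N_{\delta_n}(G(Z);I)\longrightarrow c_H\int_I|\nabla G(Z_t)|^{1/H}dt .
\]
\end{lem}

\begin{proof}
The variable $N_1(B^1;[0,1])$ is at most $[B^1]_\gamma^{1/\gamma}$, so it is integrable. Its mean is positive. The increments of fBm are stationary and ergodic. By \eqref{add} and Kingman's theorem, $N_1(B^1;[0,T])/T$ tends to a constant $c_H\in(0,\infty)$. By scaling,
\[
\delta^{1/H}N_\delta(p\cdot B;I)\to c_H|p|^{1/H}|I|\quad\text{in probability, as }\delta\to0 .
\]
Choose $\delta_n$ by diagonal extraction, so that this convergence is almost sure for all $d$, all $p\in\mathbf Q^d$ and all rational intervals. By monotonicity it then holds for all compact intervals.

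Fix rationals $\omega>0$ and $\theta\in(0,1)$. Cut $I$ into intervals $I_j$ such that $|\nabla G-p_j|\le\omega$ on a ball containing $Z(I_j)$, for some $p_j\in\mathbf Q^d$. On $I_j$, the function $z:=G(Z)-p_j\cdot B$ satisfies $|z_t-z_s|\le\omega d\max_k|B^k_t-B^k_s|$. Hence
\[
\limsup_n\delta_n^{1/H}N_{\theta\delta_n}(z;I_j)\le c_H\,d\,(\omega d/\theta)^{1/H}|I_j| .
\]
By \eqref{tri}, on $I_j$,
\[
N_\delta\Big(\frac{p_j\cdot B}{1+\theta}\Big)-N_{\theta\delta}(z)\le N_\delta(G(Z))\le N_\delta\Big(\frac{p_j\cdot B}{1-\theta}\Big)+N_{\theta\delta}(z).
\]
Sum over $j$ using \eqref{add}. Then let $n\to\infty$, $\omega\to0$ and $\theta\to0$, in this order.
\end{proof}

\subsection{A cubic variation}

In this subsection $H<1/2$. Let $\psi$ be a real even Schwartz function such that $\widehat\psi$ is supported in $\{1/2\le|\lambda|\le3\}$. Set
\begin{equation}\label{kappa}
k_1(v):=\int e^{i\lambda v}\,\widehat\psi(\lambda)\,\fs(\lambda)\,d\lambda,\qquad K_1(v):=\int_0^vk_1,\qquad
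\kappa:=\int\psi\,\Big(\frac{k_1^2}2-\frac{K_1k_1'}H\Big)\,dv .
\end{equation}
We fix $\psi$ so that $\kappa>0$. Appendix \ref{appB} shows that this is possible.

Let $y$ be real and continuous on a compact interval $J$, and extend it by $0$. For a compact interval $I$ in the interior of $J$, define
\[
\Pi_\eps y(s):=\eps^{-H}\int\psi(v)\,y_{s+\eps v}\,dv,\qquad S_\eps(y;I):=\eps^{-H}\int_I\big(\Pi_\eps y(s)\big)^3ds .
\]
Replacing the zero extension by any extension of polynomial growth changes $S_\eps$ by $O(\eps^N)$ for every $N$. This is uniform when $I$ stays at a positive distance from $\partial J$. Limits of $S_\eps(y;I)$ therefore do not depend on the choice of $J$.

\begin{lem}\label{bv}
Let $y$ and $z$ be H\"older on $J$ of every order less than $H$, and let $y-z$ have bounded variation. Then $S_\eps(y;I)-S_\eps(z;I)\to0$.
\end{lem}

\begin{proof}
We use $\int\psi=0$ twice. First, $|\Pi_\eps y|+|\Pi_\eps z|\le C\eps^{\gamma-H}$ on $I$, for every $\gamma<H$. Second, $V:=y-z$ satisfies $\int|V_{s+h}-V_s|\,ds\le C|h|$, so that $\int_I|\Pi_\eps V|\,ds\le C\eps^{1-H}$. The difference is thus $O(\eps^{1-2H-2(H-\gamma)})$. It tends to $0$ if $\gamma$ is close enough to $H$.
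\end{proof}

\begin{prop}\label{cubic}
\begin{itemize}
\item[(i)] Almost surely, $S_{2^{-n}}(B^1;I)\to0$ for every compact interval $I\subset(0,\infty)$.
\item[(ii)] Let $G$ and $a$ be smooth bounded functions on $\R^d$ with bounded derivatives, and let $\inf a>0$. Set $A_t:=\int_0^ta(Z_r)\,dr$ and $Y:=G(Z\circ A^{-1})$. There is a continuous function $\Lambda$ on $\R^d$ such that
\[
S_\eps\big(Y;[A_{t_1},A_{t_2}]\big)\longrightarrow\int_{t_1}^{t_2}\Lambda(Z_t)\,dt
\]
in probability, uniformly for $t_1<t_2$ in compact subsets of $(0,\infty)$. On any open set where $a=|\nabla G|^{1/H}$,
\begin{equation}\label{Lambda}
\Lambda=6\kappa\,a\,|\nabla G|^{-4}\,\Delta_\infty G .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We use the two-sided process \eqref{harm}, so that $A$ and $Y$ are defined on $\R$. Put $\delta:=\eps^H$.

\textbf{a) Return to the original time.} For $z\in\R^d$ and a continuous function $\xi:\R\to\R^d$ with $\|\xi\|:=\sup_v|\xi_v|/(1+|v|)<\infty$, define
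\begin{align*}
\mathcal P(\delta,z,\xi)&:=\int\psi\Big(\int_0^va(z+\delta\xi_w)\,dw\Big)\,a(z+\delta\xi_v)\,\frac{G(z+\delta\xi_v)-G(z)}{\delta}\,dv,\\
\Gamma(\delta,z,\xi)&:=a(z+\delta\xi_0)\,\mathcal P(\delta,z,\xi)^3 .
\end{align*}
Suppose that $Z_{t+\eps v}=z+\delta\xi_v$ for all $v$. The change of variable $A_t+\eps v'=A_{t+\eps v}$, together with $\int\psi=0$, gives $\Pi_\eps Y(A_t)=\mathcal P(\delta,z,\xi)$. Hence $a(Z_t)\,(\Pi_\eps Y(A_t))^3=\Gamma(\delta,z,\xi)$.

The difference quotient equals $\int_0^1\nabla G(z+r\delta\xi_v)\cdot\xi_v\,dr$, and the argument of $\psi$ has modulus at least $|v|\inf a$. So $\Gamma$ is smooth in $(\delta,z)\in[0,1]\times\R^d$, and each of its partial derivatives is bounded by a polynomial in $\|\xi\|$. Write $\Gamma_0:=\Gamma|_{\delta=0}$ and $\Gamma_1:=\partial_\delta\Gamma|_{\delta=0}$. Then
\[
\Gamma_0(z,\xi)=a(z)\,L_1(z,\xi)^3,\qquad L_1(z,\xi):=\int a(z)\,\psi(a(z)v)\,\nabla G(z)\cdot\xi_v\,dv .
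\]

\textbf{b) Separation of frequencies.} Let $\lambda_0:=\frac14\inf a$. Let $B^{\rm lo}$ be the part of \eqref{harm} with $|\lambda|\le\lambda_0/\eps$, and let
\[
U_t:=\int_{|\lambda|>\lambda_0/\eps}e^{i\lambda t}\,\fs(\lambda)^{1/2}\,\mathsf W(d\lambda).
\]
Then $B=B^{\rm lo}+U-U_0$, and $U$ is independent of $B^{\rm lo}$. Set
\[
\bar Z_t:=x+B^{\rm lo}_t,\qquad \omega:=U_0/\delta,\qquad \eta^t_v:=\big(B^{\rm lo}_{t+\eps v}-B^{\rm lo}_t+U_{t+\eps v}\big)/\delta ,
\]
so that $Z_{t+\eps v}=(\bar Z_t-\delta\omega)+\delta\eta^t_v$.

The law of $\omega$ does not depend on $\eps$, and $\E|\bar Z_t-Z_t|^2=O(\delta^2)$ uniformly in $t$. The law of $(\eta^{\eps t})_{t\in\R}$ does not depend on $\eps$ either. This process is stationary and Gaussian with absolutely continuous spectrum, hence ergodic. Write $\eta:=\eta^0$. Since $v\mapsto\eta_v-\eta_0$ is an fBm, $\|\eta\|$ has all its moments.

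By a) and Taylor's formula,
\begin{equation}\label{taylor}
S_\eps\big(Y;[A_{t_1},A_{t_2}]\big)=\frac1\delta\int_{t_1}^{t_2}\Gamma_0(\bar Z_t,\eta^t)\,dt
+\int_{t_1}^{t_2}\big(\Gamma_1-\omega\cdot\nabla_z\Gamma_0\big)(\bar Z_t,\eta^t)\,dt+\mathcal E ,
\end{equation}
where the supremum of $|\mathcal E|$ over $t_1,t_2\in[0,T]$ has expectation $O(\delta)$.

\textbf{c) The first term of \eqref{taylor} is negligible.} We have
\[
L_1(z,\eta^t)=\delta^{-1}\,\nabla G(z)\cdot\int e^{i\lambda t}\,\widehat\psi\big(\eps\lambda/a(z)\big)\,\fs(\lambda)^{1/2}\,\mathsf W(d\lambda).
\]
This involves only frequencies $|\lambda|>\lambda_0/\eps$. Conditionally on $B^{\rm lo}$, the process $\mathsf L_t:=L_1(\bar Z_t,\eta^t)$ is therefore centred Gaussian, with covariance
\[
\nabla G(\bar Z_t)\cdot\nabla G(\bar Z_r)\int e^{i\lambda(t-r)/\eps}\,\widehat\psi\big(\lambda/a(\bar Z_t)\big)\,\widehat\psi\big(\lambda/a(\bar Z_r)\big)\,\fs(\lambda)\,d\lambda .
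\]
Two integrations by parts bound this by $C(1+|t-r|/\eps)^{-2}$, with $C$ deterministic. By Wick's formula, $\E[\mathsf L_t^3\mathsf L_r^3\mid B^{\rm lo}]$ obeys a bound of the same form.

So $\int_0^t\Gamma_0(\bar Z_r,\eta^r)\,dr$ has conditional second moment at most $C\eps$, for $t\le T$. Conditionally, it is a Gaussian polynomial of degree $3$. By hypercontractivity, its $L^q$ norm is at most $C_q\eps^{1/2}$ for every finite $q$. The integral of $|\Gamma_0|$ over an interval of length $\eps$ has $L^q$ norm $O(\eps)$. Taking the maximum over a grid of mesh $\eps$, we obtain
\begin{equation}\label{fluct}
\Big\|\,\frac1\delta\,\sup_{t\le T}\Big|\int_0^t\Gamma_0(\bar Z_r,\eta^r)\,dr\Big|\,\Big\|_{L^q}\le C_q\,\eps^{1/2-H-1/q}.
\end{equation}
Since $H<1/2$, the exponent is positive for large $q$.

The same argument applies to $a=1$ and $G(z)=z_1$. In that case $\mathsf L_t=\Pi_\eps B^1(t)$, and \eqref{fluct} with the Borel--Cantelli lemma proves (i).

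\textbf{d) The second term of \eqref{taylor}.} Let $\Xi$ be $\Gamma_1$ or a coordinate of $\nabla_z\Gamma_0$, and let $\bar\Xi(z):=\E\,\Xi(z,\eta)$. We claim that
\begin{equation}\label{lln}
\sup_{t\le T}\Big|\int_0^t\big(\Xi(\bar Z_r,\eta^r)-\bar\Xi(Z_r)\big)\,dr\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}
The function $\Xi$ is Lipschitz in $z$, with a constant polynomial in $\|\xi\|$. By the Cauchy--Schwarz inequality, we may replace both $\bar Z$ and $Z$ by any process close to $Z$ in $L^2([0,T]\times\Omega)$, at the cost of a small error. Choose one that takes finitely many values and is constant on finitely many deterministic intervals. It then suffices to prove \eqref{lln} with $\bar Z_r$ and $Z_r$ replaced by a fixed $z$, and this is the ergodic theorem.

Since $\nabla_z\Gamma_0$ is odd in $\xi$, its mean vanishes. So (ii) holds with $\Lambda(z):=\E\,\Gamma_1(z,\eta)$. Formula \eqref{Lambda} is established in Appendix \ref{appA}.
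\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

By Lemma \ref{cross} and Proposition \ref{cubic}(i), there is a Borel set $\cT\subset C(\R_+;\R)$, of full measure for fBm, each element $y$ of which has the following properties:
\begin{itemize}
\item $y$ is locally H\"older of every order less than $H$;
\item $\delta_n^{1/H}N_{\delta_n}(y;I)\to c_H|I|$ for every compact interval $I$;
\item if $H<1/2$, then $S_{2^{-n}}(y;I)\to0$ for every compact interval $I\subset(0,\infty)$.
\end{itemize}
Let $\Sigma$ be a countable dense subset of the unit sphere of $\R^m$. Set $\cT_m:=\{y:\ e\cdot y\in\cT\text{ for all }e\in\Sigma\}$. By continuity, it suffices to prove (i) and (ii) for $e\in\Sigma$.

(i) We work on the event of Lemma \ref{cross}. The function $V:=F_e(Z)-e\cdot y\circ\phi$ has bounded variation, so $N_\delta(V;J)=O(\delta^{-1})=o(\delta^{-1/H})$. Let $I\subset J$ and $\theta\in(0,1)$. By \eqref{tri},
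\[
N_\delta\Big(\frac{F_e(Z)}{1+\theta};I\Big)-N_{\theta\delta}(V;I)\le N_\delta(e\cdot y;\phi(I))\le N_\delta\Big(\frac{F_e(Z)}{1-\theta};I\Big)+N_{\theta\delta}(V;I).
\]
Take $\delta=\delta_n$, then let $n\to\infty$ and $\theta\to0$. This gives $|\phi(I)|=\int_I|\nabla F_e(Z_t)|^{1/H}dt$, which is (i).

(ii) Consider the countably many pairs $(e,O)$, where $e\in\Sigma$ and $O$ is a rational open ball such that $\overline O\subset D$ and $\nabla F_e\neq0$ on $\overline O$. For each pair, choose $G$ and $a$ as in Proposition \ref{cubic}(ii), equal on $O$ to $F_e$ and $|\nabla F_e|^{1/H}$ respectively. There is a subsequence of $(2^{-n})$ along which all the corresponding convergences hold almost surely. We work on this event as well.

Let $t$ be interior to $J$. If $\nabla F_e(Z_t)=0$, there is nothing to prove. Otherwise, choose a ball $O\ni Z_t$ as above, and a compact interval $J'\subset J$, with $t$ in its interior, such that $Z(J')\subset O$. By (i), $\phi-A$ is constant on $J'$. So, on $\phi(J')$, the function $e\cdot y$ differs from a time translate of $Y$ by a function of bounded variation. By Lemma \ref{bv} and the definition of $\cT$,
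\[
\int_I\Lambda(Z_r)\,dr=0
\]
for every compact interval $I$ in the interior of $J'$. Since $\kappa\ne0$, formula \eqref{Lambda} gives $\Delta_\infty F_e(Z_t)=0$. The endpoints of $J$ follow by continuity. \qed

\section{Conformal invariance and comparison with earlier results}\label{conf}

\subsection{Proof of Theorem \ref{main}}

(i) For $H>1/2$, planar fBm does not hit points \cite[Proposition 9]{BN}. The zeros of $f'$ are countable and $f'(x)\neq0$, so a.s.\ $f'(Z_t)\neq0$ for all $t\le\zeta$. Let $u^1,u^2$ be the rows of the Jacobian matrix $Df(Z_{t\wedge\zeta})$, and let $v=0$. These rows are orthogonal, have length $|f'(Z_{t\wedge\zeta})|$, and are H\"older of some order greater than $1/2$. By the chain rule, $X_t=f(Z_t)-f(x)$ for $t\le\zeta$. Theorem \ref{dds}(i) gives the result. If $f$ is entire, no stopping is needed.

(ii) Let $P_{x,U}$ be the law of $x+B$ stopped when it leaves $U$; the exit time is a.s.\ finite. Let $\Theta_f$ be the map that sends a stopped path $z$ to $f\circ z$, reparametrized by the clock $\int|f'(z)|^{1/H}dt$. The image path is stopped at its exit from $f(U)$. Theorem \ref{dds}(ii), used for every $T$, shows that the image measure satisfies
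\[
\Theta_fP_{x,U}\ll P_{f(x),f(U)} .
\]
The same holds for $f^{-1}$. Since $\Theta_f\circ\Theta_{f^{-1}}$ is the identity,
\[
P_{f(x),f(U)}=\Theta_f\,\Theta_{f^{-1}}P_{f(x),f(U)}\ll\Theta_fP_{x,U}.
\]

(iii) Almost surely $\widetilde B\in\cT_2$. If $J$ and $\phi$ exist, then by Theorem \ref{rigid},
\[
0=\Delta_\infty f_e=\tfrac12\,\nabla f_e\cdot\nabla|f'|^2\quad\text{on }Z(J),\text{ for every }e .
\]
Where $f'\neq0$, the vectors $\nabla f_e$ span the plane. Thus $f'f''=0$ on $Z(J)$. The zeros of $f'f''$ are isolated, so $Z$ is constant on $J$. This is almost surely impossible.

Finally, consider the stopped paths that coincide with an element of $f(x)+\cT_2$ on some initial interval. They form an analytic, hence universally measurable, set. It carries $P_{f(x),f(U)}$, and we have just shown that it is negligible for $\Theta_fP_{x,U}$. \qed

\subsection{Maps that preserve fBm}

Let $F:D\to\R^m$ be a smooth submersion on a connected open set $D\subset\R^d$, and let $x\in D$. The map $F$ is \emph{horizontally conformal} if $DF\,DF^*=\rho^2\,\mathrm{Id}$ for some function $\rho>0$. It is \emph{horizontally homothetic} if, in addition, $DF\,\nabla\rho=0$.

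\begin{defi}
We say that $F$ \emph{preserves fBm} if the following holds for every bounded open set $U\ni x$ with $\overline U\subset D$. On some extension of the probability space, there are an $m$-dimensional fBm $\widetilde B$ and a nonnegative, continuous, nondecreasing process $\phi$ such that $F(x+B)-\widetilde B\circ\phi$ has bounded variation up to the exit time of $x+B$ from $U$.
\end{defi}

\begin{coro}\label{class}
\begin{itemize}
\item[(i)] For $H\ge1/2$, $F$ preserves fBm if and only if it is horizontally conformal.
\item[(ii)] For $H<1/2$, if $F$ preserves fBm, then it is horizontally homothetic. When $m=d$, $F$ preserves fBm if and only if it is the restriction of a similarity.
\end{itemize}
\end{coro}

\begin{proof}
Let $F$ be horizontally conformal. It preserves fBm for $H>1/2$ by Theorem \ref{dds}(i), and for $H=1/2$ by It\^o's formula and Knight's theorem. Similarities preserve fBm for every $H$, by scaling and rotation invariance.

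Conversely, let $F$ preserve fBm. The law of fBm has full support among the continuous paths issued from $0$. So, for every ball $O$ with $\overline O\subset D$, there is a set $U$ such that $x+B$ visits $O$ before leaving $U$ with positive probability. The conclusions of Theorem \ref{rigid} therefore hold on a dense subset of $D$, and hence on $D$.

The first conclusion says that $|DF^*e|$ does not depend on the unit vector $e$. This is horizontal conformality. The second then reads $\nabla F_e\cdot\nabla\rho=0$ for all $e$, that is, $DF\,\nabla\rho=0$. If $m=d$, then $\rho$ is constant. So $F/\rho$ is a local isometry of Euclidean space, and is therefore affine.
\end{proof}

\begin{rem}
\textbf{1.} For $H<1/2$ and $m<d$, we prove only that horizontal homothety is necessary. We do not decide which horizontally homothetic maps preserve fBm.

\textbf{2.} Proposition \ref{sharp} concerns $H>1/2$. For $H<1/2$, we do not claim that the exponent $1-H$ in $(\mathscr A)$ is optimal.
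\end{rem}

\subsection{Comparison with earlier results}

\noindent\textit{\bfseries Deterministic time changes}

The decomposition for deterministic integrands is the one recalled in \cite[Remark 3]{BN}. The action of deterministic diffeomorphisms on fractional Gaussian measures was studied by Neretin \cite{Ner}, in connection with representation theory. Passing to Molchan's martingale is the standard route to Girsanov's theorem for fBm \cite{NVV}, and that theorem covers the case of a constant $u$. What allows a random clock here is the pathwise identity \eqref{key}.

\medskip
\noindent\textit{\bfseries Planar fBm}

It is shown in \cite[Remark 17]{BN} that, for $H>1/2$, $\log Z$ is not exactly an fBm run at the clock $\int|Z|^{-1/H}dt$. The argument rests on its behaviour as $t\to\infty$. Theorem \ref{dds} shows that the discrepancy is a locally Lipschitz process.

\medskip
\noindent\textit{\bfseries Harmonic morphisms}

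The maps that send Brownian paths exactly to Brownian paths are harmonic and horizontally conformal \cite{BCD}. Harmonicity drops out of Corollary \ref{class}(i), because a drift is allowed. The horizontally homothetic maps of Corollary \ref{class}(ii) are the morphisms of the infinity-Laplacian studied in \cite{OTW}.

\medskip
\noindent\textit{\bfseries Crossings and odd variations}

The use of superadditivity to count crossings of fBm comes from \cite{DLMP}, where finer results than the linear case of Lemma \ref{cross} are obtained. Renormalized weighted cubic variations of a rough fBm are known to have nonzero limits in probability \cite{Nou}. Proposition \ref{cubic} is a result of this type under a random clock. The smooth filter $\psi$ is what lets us move the time change from the path onto the test function.

\appendix

\section{Proof of formula \eqref{Lambda}}\label{appA}

Fix $z$, and write $a:=a(z)$, $q:=\nabla a(z)$, $p:=\nabla G(z)$ and $Q:=D^2G(z)$. Differentiation in $\delta$ gives $\mathcal P=L_1+\delta L_2+O(\delta^2)$, where $L_2$ is the quadratic form
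\[
L_2(\xi):=\frac12\int a\,\psi(av)\,Q(\xi_v,\xi_v)\,dv+\int\frac{d}{dv}\Big[\psi(av)\int_0^vq\cdot\xi_w\,dw\Big]\,p\cdot\xi_v\,dv .
\]
Hence $\Gamma_1=(q\cdot\xi_0)\,L_1^3+3a\,L_1^2L_2$.

Take $\xi=\eta$, and let $\sigma^2:=\E L_1^2$. We have $\E[L_1\eta_v]=p\,k(v)$, where
\[
k(v):=\int e^{i\lambda v}\,\widehat\psi(\lambda/a)\,\fs(\lambda)\,d\lambda=a^{-2H}k_1(av).
\]
Wick's formula then gives
\begin{equation}\label{wick}
\Lambda(z)=3\sigma^2\big[(p\cdot q)\,k(0)+a\,\E L_2\big]+6a\,L_2(p\,k).
\end{equation}

\textbf{The bracket in \eqref{wick} vanishes.} Each coordinate of $\eta$ has covariance $R(v,w)=R^{\rm lo}(v,w)+R^{\rm hi}(v-w)$, where
\[
R^{\rm lo}(v,w):=\int_{|\lambda|\le\lambda_0}(e^{i\lambda v}-1)(e^{-i\lambda w}-1)\,\fs(\lambda)\,d\lambda,\qquad
R^{\rm hi}(v):=\int_{|\lambda|>\lambda_0}e^{i\lambda v}\,\fs(\lambda)\,d\lambda .
\]
Therefore
\[
\E L_2=\Big(\frac a2\operatorname{tr}Q+p\cdot q\Big)\int\psi(av)\,R(v,v)\,dv+(p\cdot q)\int a\,\psi'(av)\int_0^vR(v,w)\,dw\,dv .
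\]
The functions $R(v,v)$ and $\int_0^vR^{\rm lo}(v,w)\,dw$ are superpositions of functions $e^{i\lambda v}$ and $v\,e^{i\lambda v}$ with $|\lambda|\le\lambda_0\le a/4$. Because of the support of $\widehat\psi$, their integrals against $\psi(av)$ and $\psi'(av)$ vanish. Only the term $\int_0^vR^{\rm hi}$ remains. Integrating by parts,
\[
\E L_2=-(p\cdot q)\int\psi(av)\,R^{\rm hi}(v)\,dv=-(p\cdot q)\,k(0)/a .
\]

\textbf{The last term of \eqref{wick}.} With $K(v):=\int_0^vk$, another integration by parts gives
\[
L_2(p\,k)=\frac12\,Q(p,p)\int a\,\psi(av)\,k^2\,dv-(p\cdot q)\,|p|^2\int\psi(av)\,Kk'\,dv .
\]
Suppose that $a=|\nabla G|^{1/H}$ near $z$. Then $q=\frac aH|p|^{-2}Qp$, so that $(p\cdot q)|p|^2=\frac aH\,Q(p,p)$. After the change of variable $v\mapsto v/a$, we get
\[
L_2(p\,k)=a^{-4H}\,Q(p,p)\,\kappa=\kappa\,|p|^{-4}\,\Delta_\infty G(z).
\]
This proves \eqref{Lambda}. \qed

\section{Choice of the filter $\psi$}\label{appB}

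In Fourier variables, \eqref{kappa} reads
\[
\kappa=\iint\widehat\psi(\lambda)\,\widehat\psi(\lambda')\,\widehat\psi(\lambda+\lambda')\,\fs(\lambda)\,\fs(\lambda')\Big(\frac12-\frac{\lambda'}{H\lambda}\Big)\,d\lambda\,d\lambda' .
\]
Let $\varphi\ge0$ be smooth, even and supported in $[-1,1]$, with $\varphi(0)>0$. For $0<r<1/3$, take
\[
\widehat\psi(\lambda):=\sum_{j\in\{\pm1,\pm2\}}\varphi\big((\lambda-j)/r\big).
\]
The integrand is then supported near the points $(1,1)$, $(2,-1)$, $(-1,2)$ and their opposites. As $r\to0$, the ratio $\kappa/r^2$ tends to the positive number $2c^2\iint\varphi(s)\varphi(t)\varphi(s+t)\,ds\,dt$ multiplied by
\[
\Big(\frac12-\frac1H\Big)+2^{-1-2H}\Big(\frac12+\frac1{2H}\Big)+2^{-1-2H}\Big(\frac12+\frac2H\Big)
=\frac{2H+5-(2-H)\,2^{1+2H}}{2^{2+2H}\,H}.
\]
Let $g(H):=(2-H)\,2^{1+2H}/(2H+5)$. Then $g(1/2)=1$ and, on $(0,1/2]$,
\[
(\log g)'(H)=2\log2-\frac1{2-H}-\frac2{2H+5}\ge2\log2-\frac23-\frac25>0 .
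\]
So $g(H)<1$ for every $H<1/2$, and $\kappa>0$ once $r$ is small enough. The limit vanishes at $H=1/2$, in agreement with the classical theorem. \qed

\begin{thebibliography}{99}\small

\bibitem{AMN} E. Al\`os, O. Mazet and D. Nualart. Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29 (2001), 766--801.

\bibitem{BN} F. Baudoin and D. Nualart. Notes on the two-dimensional fractional Brownian motion. \emph{Ann. Probab.} 34 (2006), 159--180.

\bibitem{BCD} A. Bernard, E. A. Campbell and A. M. Davie. Brownian motion and generalized analytic and inner functions. \emph{Ann. Inst. Fourier} 29 (1979), 207--228.

\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{DLMP} P. Das, R. {\L}ochowski, T. Matsuda and N. Perkowski. Level crossings of fractional Brownian motion. arXiv:2308.08274.

\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

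\bibitem{Leb} J. Lebovits. Stochastic calculus with respect to Gaussian processes. \emph{Potential Anal.} 50 (2019), 1--42.

\bibitem{Ner} Yu. A. Neretin. Some remarks on quasi-invariant actions of loop groups and the group of diffeomorphisms of the circle. \emph{Comm. Math. Phys.} 164 (1994), 599--626.

\bibitem{NVV} I. Norros, E. Valkeila and J. Virtamo. An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. \emph{Bernoulli} 5 (1999), 571--587.

\bibitem{Nou} I. Nourdin. Asymptotic behavior of weighted quadratic and cubic variations of fractional Brownian motion. \emph{Ann. Probab.} 36 (2008), 2159--2175.

\bibitem{NR} D. Nualart and A. R\u a\c scanu. Differential equations driven by fractional Brownian motion. \emph{Collect. Math.} 53 (2002), 55--81.

\bibitem{OTW} Y.-L. Ou, T. Troutman and F. Wilhelm. Infinity-harmonic maps and morphisms. arXiv:0810.0975.

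\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{Tal} M. Talagrand. Multiple points of trajectories of multiparameter fractional Brownian motion. \emph{Probab. Theory Related Fields} 112 (1998), 545--563.

\bibitem{Young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
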